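\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Pw}{\mathcal{P}(\omega)}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\tr}{\mathfrak{tr}}
\newcommand{\covM}{\mathsf{cov}(\mathcal{M})}
\newcommand{\Spec}{\mathsf{Spec}_{\mathrm{tree}}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sub}{\subseteq}
\newcommand{\sem}{\setminus}
\newcommand{\ha}{{}^\frown}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bv}[1]{[\![#1]\!]}

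\title{The spectrum of maximal trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that the set of sizes of maximal subtrees of $\Pw/\fin$ can be made equal to any set of uncountable cardinals that has a maximum, has a minimum of uncountable cofinality, and is closed under singular limits and under successors of cardinals of countable cofinality. The same holds for uncountable maximal subtrees of $\Pw$. In particular, the tree number can be singular and smaller than $\cc$. We also prove that a maximal tree with levels of size at most $\omega_1$ can have height $\omega_2$, but its maximal branches cannot all have length $\omega_2$. This answers two questions of Brendle~\cite{Br}.
\end{abstract}

\section{Introduction}

We work with two partial orders: the nonempty subsets of $\omega$ under $\sub$, and the infinite subsets of $\omega$, taken modulo finite sets, under $\sub^*$. We refer to them as $\Pw$ and $\Pw/\fin$. A {\em tree} in either order is a subset $\T$ with $\omega\in\T$ in which the nodes above any given node are well-ordered by the reverse order. Levels, height and branches have their usual meaning. A tree is {\em maximal} if it has no proper end-extension. By \cite[Proposition 17.11]{Mo}, this is equivalent to:
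\begin{quote}
every element of the order is above a node of $\T$, or is below two incomparable nodes of $\T$.
\end{quote}
The {\em tree spectrum} $\Spec$ is the set of sizes of maximal trees in $\Pw/\fin$, and the {\em tree number} $\tr$ is its minimum. It is known that $\cc\in\Spec$ \cite[Proposition 17.9]{Mo} and that $\covM\leq\mathfrak r\leq\tr$ (see \cite[Theorem 5.19]{Bl10} and \cite[p.~81]{CCHM}).

Answering questions of Monk, Campero-Arena, Cancino, Hru\v s\'ak and Miranda-Perea~\cite{CCHM} proved the consistency of $\tr=\omega_1<\cc$. Brendle then forced $\tr=\kappa$ and $\cc=\lambda$ for regular uncountable $\kappa\leq\lambda=\lambda^\omega$, and he showed that any set of regular uncountable cardinals can be {\em included} in $\Spec$ \cite[Theorems 5 and 6]{Br}. He obtained corresponding results for $\Pw$ \cite[Theorems 11 and 12]{Br}. These arguments do not exclude any cardinal between $\tr$ and $\cc$, and he asked whether the spectrum can be controlled exactly \cite[Question 7]{Br}. Our main result does this, and it allows singular cardinals.

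\begin{thm}\label{main}
Assume GCH. Let $C$ be a set of uncountable cardinals such that
\begin{itemize}
\item[\rm(i)] $C$ has a largest element, and $\min C$ has uncountable cofinality,
\item[\rm(ii)] every singular limit point of $C$ belongs to $C$,
\item[\rm(iii)] if $\lambda\in C$ and $\cf(\lambda)=\omega$, then $\lambda^+\in C$.
\end{itemize}
Then there is a cofinality preserving extension in which $\Spec=C$, and $C$ is also the set of sizes of uncountable maximal trees in $\Pw$. Moreover, each $\lambda\in C$ is the size of a tree of height $\omega$ which is maximal in both orders.
\end{thm}

For example, $\Spec$ can be any nonempty finite set of cardinals of uncountable cofinality. Thus $\tr$ can be any such cardinal, regular or singular, with $\cc$ arbitrarily large and no maximal tree of intermediate size. Also, $\{n\geq1:\aleph_n\in\Spec\}$ can be any set of positive integers. The forcing consists of a $\sigma$-closed $\aleph_2$-cc preparation followed by a ccc forcing. So, over the prepared ground model, Brendle's question has a positive answer. We fall short of a full characterization, since we do not know whether (ii), (iii) or the condition on $\min C$ is necessary (Question~\ref{open}).

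Exact spectra have been obtained for mad families by Blass~\cite{Bl93} and by Shelah and Spinas~\cite{SS}, for partitions into closed sets by Brian~\cite{Bri} and by Fischer and Schembecker~\cite{FSc}, and in special cases for independent families by Fischer and Shelah~\cite{FSh}. Conditions (ii) and (iii) are those of Blass's theorem. Like these authors, we exclude cardinals by an isomorphism-of-names argument. As in \cite{SS,FSc}, it compares names that belong to components of different sizes.

The obstacle in the case of trees is that the forcing of \cite{Br} diagonalizes maximal filters, and choosing these filters destroys the symmetry which such an argument needs. We add the required ultrafilters generically instead, by a forcing on which a group still acts. This forcing is ccc because the group is locally finite, and the preparation provides a locally finite group that is rich enough. These tools are developed in Section 3, and Theorem~\ref{main} is proved in Section 4. Section 2, which is independent of the rest, answers Brendle's question on width and height \cite[Question 8]{Br} in both of its readings.

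\section{Trees with levels of size $\omega_1$}

All filters on $\omega$ are proper and contain the cofinite sets. For a filter $\F$, {\em Mathias forcing} $\MM(\F)$ consists of the pairs $(s,Y)$ with $s\in[\omega]^{<\omega}$ and $Y\in\F$. Here $(t,Z)\leq(s,Y)$ if $t$ end-extends $s$, $t\sem s\sub Y$ and $Z\sub Y$. The generic set is almost contained in every member of $\F$, and it has infinite intersection with every $\F$-positive set of the ground model.

\begin{thm}
{\rm(a)} Consistently, there is a maximal tree in $\Pw/\fin$ of height $\omega_2$ whose levels have size at most $\omega_1$.

{\rm(b)} No maximal tree in $\Pw/\fin$ with levels of size at most $\omega_1$ has all its maximal branches of length $\omega_2$.
\end{thm}

\begin{proof}
(a) Start with a model of MA $+\ \neg$CH. Fix a strictly $\sub^*$-decreasing sequence $\la C_\alpha:\alpha<\omega_2\ra$ with $\omega\sem C_0$ infinite. Let $J=\omega_2\sqcup(\omega_1\times2)$. Put $D_\alpha=C_\alpha\sem C_{\alpha+1}$ for $\alpha<\omega_2$, and let the $D_j$, $j\in\omega_1\times2$, be almost disjoint infinite subsets of $\omega\sem C_0$.

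Iterate with finite support for $\omega_1$ steps. At stage $\gamma$ choose, for each $j\in J$, an ultrafilter $\U_j^\gamma\ni D_j$ which includes $\U_j^\delta\cup\{X_\delta\}$ for all $\delta<\gamma$. Then add $X_\gamma$ by $\MM(\bigcap_j\U^\gamma_j)$. Since $X_\gamma$ has infinite intersection with each member of each $\U_j^\gamma$, the construction can continue. The $X_\gamma$ are $\sub^*$-decreasing, and $\U_j=\bigcup_\gamma\U_j^\gamma$ is an ultrafilter in the final model.

If $Y\in\U_j^\gamma$, then $Y\cup(\omega\sem D_j)\in\bigcap_k\U_k^\gamma$, so $D_j\cap X_\gamma\sub^*Y$. If $Y$ is in no $\U_j$, then $Y\cap X_\gamma$ is finite for some $\gamma$. Let $\T$ consist of $\omega$, the $C_\alpha$, the sets $D_j\cap X_\gamma$, and the sets
\[ E_{\gamma,i}=D_{(\gamma,i)}\cup(\omega\sem X_\gamma)\qquad(\gamma<\omega_1,\ i<2). \]
The nodes in $\U_\alpha$ are $\omega$, the $C_\beta$ with $\beta\leq\alpha$, and the $D_\alpha\cap X_\delta$. The nodes in $\U_{(\gamma,i)}$ are $\omega$, $E_{\gamma,i}$, and the $D_{(\gamma,i)}\cap X_\delta$. These are upward closed well-ordered chains that cover $\T$. Hence $\T$ is a tree, and its height is $\omega_2$. A node $D_\alpha\cap X_\delta$ can lie on level $\eta$ only if $\alpha\leq\eta$, so levels have size at most $\omega_1$. Finally, every $Y$ almost contains some $D_j\cap X_\gamma$, or is almost contained in some $E_{\gamma,0}\cap E_{\gamma,1}$. So $\T$ is maximal.

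(b) We adapt the arguments of \cite[Section 2]{Br}. Suppose $\T$ is a counterexample. Then $\cc\geq\omega_2$. If every node had two incomparable nodes below it, $\T$ would contain a copy of $2^{<\omega}$, and any level past this copy would have size $\cc$. So there is a node $A$ that lies on only one maximal branch $b$. Let $\la A_\alpha:\alpha<\omega_2\ra$ list the nodes below $A$. Let $\mathcal B$ be the set of nodes outside $b$ whose level is at most that of $A$. Then $|\mathcal B|\leq\omega_1$, and every node outside $b$ is below a member of $\mathcal B$. By maximality, every subset of $A$ which almost contains no $A_\alpha$ is almost contained in a member of $\mathcal B$.

This applies to the sets $A\sem A_\alpha$, and one $B\in\mathcal B$ works for cofinally many $\alpha$. Then $A\sem B$ is infinite and almost contained in every $A_\alpha$. For each infinite $Z\sub A\sem B$, the same fact applies to $A\sem Z$. It gives $B'\in\mathcal B$ with $A\sem B'\sub^*Z$, and $A\sem B'$ is infinite. Letting $Z$ range over an almost disjoint family of size $\cc$, we get $\cc\leq|\mathcal B|$, a contradiction.
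\end{proof}

\section{Forcing: algebras with a locally finite group}

A group is {\em locally finite} if its finitely generated subgroups are finite. Note that a finitely generated permutation group whose orbits have size at most $n$ is finite, because it has only finitely many homomorphisms into $S_n$.

\begin{lem}\label{prep}
Assume CH, and let $\Lambda$ be an uncountable cardinal. There is a $\sigma$-closed $\aleph_2$-cc forcing which adds a locally finite group $G$ of permutations of $\Lambda$ such that
\begin{itemize}
\item[$(*)$] for all countable $a\sub\Lambda$ and all $\alpha<\Lambda$, some $g\in G$ maps $a$ into the interval $[\alpha,\alpha+\omega_1)$.
\end{itemize}
\end{lem}

\begin{proof}
Conditions are countable locally finite groups of permutations of $\Lambda$ that move only countably many points. They are ordered by reverse inclusion. This forcing is $\sigma$-closed, and the union $G$ of the generic filter is locally finite.

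Given a condition $K$, and $a$ and $\alpha$, enlarge $a$ to contain the points moved by $K$. Let $g$ be an involution which exchanges $a$ with a subset of $[\alpha,\alpha+\omega_1)\sem a$ and fixes all other points. Then $K\times gKg$ has index at most two in $\la K,g\ra$, so $\la K,g\ra$ is a condition. This gives $(*)$.

By CH and the $\Delta$-system lemma, any $\omega_2$ conditions include two, $K$ and $K'$, with the following property. If $a,a'$ are the sets of points they move, there is a bijection $\varphi:a\to a'$ which is the identity on $a\cap a'$ and conjugates $K$ to $K'$. Let $H\leq K$ be finite, with conjugate $H'\leq K'$. For each orbit $o\sub a$ of $H$, the set $o\cup\varphi[o]$ is invariant under $H$ and $H'$. So the orbits of $\la H,H'\ra$ have size at most $2|H|$, and this group is finite. Hence $\la K,K'\ra$ is a common extension.
\end{proof}

For the rest of this section assume CH. Fix uncountable cardinals $\theta\leq\Lambda$ with $\theta^\omega=\theta$ and $\Lambda^\omega=\Lambda$, and a locally finite $G$ satisfying $(*)$.

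Let $\Omega=\Lambda\times\Lambda$, and call $\col(e,\xi)=e$ the {\em column} of $(e,\xi)$. A partial injection $f$ of $\Omega$ is {\em admissible} if
\begin{itemize}
\item $\col(i)=\col(j)$ iff $\col(f(i))=\col(f(j))$, for all $i,j$ in its domain, and
\item there is a finite $H\leq G$ with $f(e,\xi)\in He\times H\xi$ for all $(e,\xi)$ in its domain.
\end{itemize}
Let $\Gamma$ be the group of admissible permutations of $\Omega$. It also acts on the set $\Lambda$ of columns. Finitely many of its elements have a common $H$, so they generate a group with orbits of size at most $|H|^2$. Thus $\Gamma$ is locally finite. By $(*)$, every countable subset of $\Omega$ is mapped into $\omega_1\times\omega_1$ by an element of $\Gamma$ of the form $g\times g$.

\begin{lem}\label{move}
{\rm(a)} Every admissible map extends to an element of $\Gamma$.

{\rm(b)} Let $\nu\leq\Lambda$ be regular uncountable, and let $S\sub\Omega$ have size less than $\nu$. Let $a_0,a_1,a_2\sub\Omega$ be disjoint countable sets such that no column meets both $a_2$ and $a_0\cup a_1$. Then some $\pi\in\Gamma$ fixes $a_0$ pointwise, moves each point of $a_1$ within its column into $(\Lambda\times\nu)\sem S$, and moves each point of $a_2$ to a point of $\Lambda\times\omega_1$ whose column misses $S$.
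\end{lem}

\begin{proof}
(a) The map induces a partial injection of the columns and, for each column, a partial injection of the second coordinates. All of these respect the orbits of one finite $H$. As the orbits are finite, they extend to permutations that respect the orbits.

(b) We may assume that $a=a_0\cup a_1\cup a_2\sub S$. Choose $\alpha<\nu$ above all those coordinates of points of $S$ which are less than $\nu$. Let $g,h\in G$ map the coordinates of the points of $a$ into $[\alpha,\alpha+\omega_1)$ and into $\omega_1$, respectively. Apply (a) to the map which is the identity on $a_0$, $(e,\xi)\mapsto(e,g\xi)$ on $a_1$, and $(e,\xi)\mapsto(ge,h\xi)$ on $a_2$.
\end{proof}

Let $\Gamma$ act on a set $X$. A set $a\sub\Omega$ {\em supports} $x\in X$ if every $\pi\in\Gamma$ fixing $a$ pointwise fixes $x$. In that case $\pi x$ depends only on $\pi{\restriction}a$, for all $\pi\in\Gamma$. Call $X$ {\em small} if all its elements have countable supports and it has at most $\theta$ orbits. A small set has size at most $\theta\cdot\Lambda^\omega=\Lambda$. The set $\Omega$ and the set of columns are small. Smallness passes to invariant subsets, equivariant images, and unions of $\theta$ many sets.

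By a {\em model} we mean an elementary submodel $M$ of some large $\mathcal H(\chi)$ which is closed under countable sequences and contains the objects under discussion. In particular $\omega_1\sub M$. For $X\in M$ put
\[ X[M]=\{\pi x:\pi\in\Gamma,\ x\in X\cap M\}. \]

\begin{lem}\label{small}
If $X$ is small, so is $X^\omega$. If $M$ is a model, then every countable sequence from $X[M]$ is moved into $M$ by a single element of $\Gamma$.
\end{lem}

\begin{proof}
Fix a representative of each orbit of $X$, and a countable support for it. Given $\la x_n\ra$, write $x_n=\pi_ny_n$, where $y_n$ is a representative with support $a_n$. Choose $\pi$ mapping $\bigcup_n\pi_n[a_n]$ into $\omega_1\times\omega_1$. Then $\pi x_n$ is determined by $y_n$ and the map $\pi\pi_n{\restriction}a_n$ into $\omega_1\times\omega_1$. This leaves at most $\theta^\omega=\theta$ possibilities for $\la\pi x_n\ra$. If the $x_n$ are in $X[M]$, we can take $y_n,a_n\in M$. These maps then belong to $M$, and hence so does $\la\pi x_n\ra$.
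\end{proof}

Consequently finite products of small sets are small. So is a ccc complete Boolean algebra on which $\Gamma$ acts by automorphisms, provided it has a small dense subset. If $\BB$ is such an algebra, then $\BB[M]$ is an invariant subalgebra.

A {\em measure} is a finitely additive probability measure. By the Hahn--Banach theorem, a measure on a subalgebra extends to the whole algebra. If $\Gamma$ acts on an algebra carrying a measure $m$, we can {\em average} $m$ by putting
\[ \bar m(b)=\lim_H\frac1{|H|}\sum_{h\in H}m(hb). \]
The limit is along an ultrafilter on the finite subgroups of $\Gamma$ which contains all the sets $\{H:\pi\in H\}$. Then $\bar m$ is an invariant measure and $\bar m(b)\geq\inf_\pi m(\pi b)$. It agrees with $m$ on any invariant subalgebra on which $m$ is invariant.

Recall that a subalgebra $\DD$ of $\BB$ is {\em regular} if every $q\in\BB^+$ has a {\em reduction} in $\DD$. This is an element $d\in\DD^+$ such that every nonzero $d'\leq d$ in $\DD$ is compatible with $q$.

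\begin{defi}
A {\em good algebra} is a complete Boolean algebra $\BB$ with an action of $\Gamma$ by automorphisms, which is small and is equipped with a strictly positive invariant measure. (So it is ccc.) A good algebra $\BB'$ is a {\em good extension} of $\BB$ if
\begin{itemize}
\item $\BB$ is a complete subalgebra of $\BB'$, with the induced action and measure, and
\item for every model $M$, the subalgebra generated by $\BB\cup\BB'[M]$ is regular in $\BB'$.
\end{itemize}
\end{defi}

We identify a $\BB$-name for a subset of $\omega$ with the sequence $Y\in\BB^\omega$ of the values $\bv{n\in Y}$. We regard $\BB$ as the subalgebra of constant sequences in $\BB^\omega$. A family of names $\la\F_r:r\in R\ra$ is {\em equivariant} if $\pi\bv{Y\in\F_r}=\bv{\pi Y\in\F_{\pi r}}$ for all $\pi$, $r$ and $Y$.

The next lemma is the key step. It uses two familiar ideas from topological dynamics: a minimal flow of an amenable group carries an invariant measure of full support, and factor maps between minimal flows are semi-open (compare \cite{BB}).

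\begin{lem}[Ultrafilter Lemma]\label{ultra}
Let $\BB$ be good, let $P$ be small, and let $\la\F_p:p\in P\ra$ be an equivariant family of $\BB$-names for filters on $\omega$. Then there are a good extension $\BB'$ of $\BB$ and an equivariant family of $\BB'$-names $\U_p$ for ultrafilters of $\Pw\cap V^\BB$ with $\F_p\sub\U_p$.
\end{lem}

\begin{proof}
Let $Z$ be the set of pairs $(z,\la v_p:p\in P\ra)$, where $z$ is an ultrafilter of $\BB$ and each $v_p$ is an ultrafilter of $\BB^\omega$ including $\{Y:\bv{Y\in\F_p}\in z\}$. The latter set is a proper filter whose intersection with $\BB$ is $z$. So every $z$ occurs, and $v_p\cap\BB=z$. Identify $q\in\BB$ with the set of pairs with $q\in z$, and let $[p,Y]$ be the set of pairs with $Y\in v_p$. Let $\mathbb A$ be the field of subsets of $Z$ generated by these sets. Then $\Gamma$ acts on $\mathbb A$, and $\mathbb A$ is small. The map $Y\mapsto[p,Y]$ is a homomorphism which is the identity on $\BB$, and $\bv{Y\in\F_p}\leq[p,Y]$.

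Let $\J$ be maximal among the invariant ideals of $\mathbb A$ with $\J\cap\BB=\{0\}$. Let $\BB'\supseteq\BB$ be the completion of $\mathbb A/\J$. By maximality of $\J$ and local finiteness of $\Gamma$,
\begin{equation}\label{cover}
\text{for each nonzero $y\in\BB'$ there are a finite $H\leq\Gamma$ and $q\in\BB^+$ with } q\leq\bigvee_{h\in H}hy.
\end{equation}
Extend the measure $m$ of $\BB$ to $\BB'$ and average it, obtaining $m'$. By (\ref{cover}), $m'(y)\geq m(q)/|H|>0$. So $\BB'$ is ccc, and therefore small and good.

We claim that every invariant subalgebra $\DD$ with $\BB\sub\DD\sub\BB'$ is regular in $\BB'$. Suppose that $y\neq0$ has no reduction in $\DD$, and take $H$ and $q$ as in (\ref{cover}). Then $E=\{d\in\DD^+:d\wedge y=0\}$ is open dense in $\DD^+$, and so is $\bigcap_{h\in H}hE$. The latter set contains some $d\leq q$. This $d$ is disjoint from every $hy$, which is absurd. The claim applies to $\BB$ itself and to the algebra generated by $\BB\cup\BB'[M]$. So $\BB'$ is a good extension.

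Finally, let $\bv{Y\in\U_p}$ be the class of $[p,Y]$. This respects forced equality of names: if $q\in\BB$ forces $Y=Y'$, then $q\wedge Y=q\wedge Y'$, so $q\wedge[p,Y]=q\wedge[p,Y']$. The properties of $Y\mapsto[p,Y]$ show that $\U_p$ is as required.
\end{proof}

The measure in the next proof is obtained in the manner of Kelley~\cite{Ke}.

\begin{lem}[Diagonalization Lemma]\label{diag}
Let $\BB$ be good, let $R$ be small, and let $\la\F_r:r\in R\ra$ be an equivariant family of names for filters on $\omega$. Suppose there are orbits $x_r$ of $\BB^\omega$, with $x_{\pi r}=x_r$, such that $\F_r$ is forced to be generated by cofinite sets and sets having a name in $x_r$. Then the completion $\BB'$ of $\BB*\prod_{r\in R}\MM(\F_r)$, where the product has finite support, is a good extension of $\BB$.
\end{lem}

\begin{proof}
The conditions $u=(q,\la s_r,Y_r\ra_{r\in D})$, with $D\sub R$ finite, $Y_r\in\BB^\omega$ and $q\Vdash Y_r\in\F_r$, form a dense set. The group $\Gamma$ acts on this set, and it is small. We first extend the measure $m$ of $\BB$.

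Let $f:R\to[\omega]^{<\omega}$. The conditions of the form $(1,\la f(r),Y_r\ra_{r\in D})$ generate a filter in $\BB'$, and its members are compatible with every $q\in\BB^+$. So $\BB$ embeds into the quotient of $\BB'$ by this filter. Extend $m$ to the quotient and pull it back. We get a measure $m_f\supseteq m$ on $\BB'$ with $m_f(u)=m(q)$ whenever $s_r=f(r)$ for all $r\in D$.

Fix positive weights $w(s)$, $s\in[\omega]^{<\omega}$, with sum $1$. Extend the corresponding product measure on the space of all $f$ to a measure on all subsets of this space, and integrate $m_f$ against it. The result extends $m$ and gives each $u$ measure at least $m(q)\prod_{r\in D}w(s_r)$. This bound is invariant, so it survives averaging. Thus $\BB'$ is good.

Now let $M$ be a model. Let $\BB''$ be the complete subalgebra of $\BB'$ given by the conditions with $D\sub R[M]$. Each element of $\BB'\cap M$ is the join of countably many conditions from $M$. Hence $\BB\cup\BB'[M]\sub\BB''$. It suffices to show that this set generates a dense subalgebra of $\BB''$.

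For densely many $u$ in $\BB''$, each $Y_r$ is the intersection of a cofinite set with finitely many members of $x_r$. For $r\in R[M]$ we have $x_r\in M$, so $x_r\sub\BB^\omega[M]$. By Lemma~\ref{small}, the condition
\[ d=\Big(\bigwedge_{r\in D}\bv{Y_r\in\F_r},\ \la s_r,Y_r\ra_{r\in D}\Big) \]
belongs to $\BB'[M]$, and $u=q\wedge d$.
\end{proof}

\section{Forcing: prescribing the spectrum}

Let $C$ be as in Theorem~\ref{main}, and put $\theta=\min C$ and $\Lambda=\max C$. Both have uncountable cofinality. Force with Lemma~\ref{prep} and call the resulting model $V$. Cofinalities are preserved, and no countable sequences are added. So in $V$, for uncountable $\nu$, we have $\nu^\omega=\nu$ if $\cf(\nu)>\omega$, and $\nu^\omega=\nu^+$ otherwise. In particular, Section 3 applies.

We first build an algebra in which all columns are treated alike. Then we pass to a subalgebra in which the columns have the sizes prescribed by $C$.

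By recursion on $\gamma<\omega_1$ we define good algebras $\BB_\gamma$, small sets $P_\gamma$ of finite sequences, and equivariant families of $\BB_\gamma$-names for filters $\F_p^\gamma$, $p\in P_\gamma$. The first entry of $p$, its {\em root}, is a point of $\Omega$, and $\col(p)$ is the column of the root. The group $\Gamma$ moves only the root.
\begin{itemize}
\item $\BB_0$ adds Cohen reals $c_\xi\in2^\omega$ for $\xi<\theta$, and Cohen sets $L_{\la j\ra}\sub\omega$ for $j\in\Omega$. The group fixes the former and permutes the latter. Extending and averaging the product measure on the finite conditions shows that $\BB_0$ is good. Let $P_0=\{\la j\ra:j\in\Omega\}$. The filter $\F^0_{\la j\ra}$ is generated by the cofinite sets, $L_{\la j\ra}$, and the complements of the other $L_{\la k\ra}$.

\item Given stage $\gamma$, Lemma~\ref{ultra} yields $\BB_\gamma^*$ and ultrafilters $\U_p^\gamma\supseteq\F_p^\gamma$. Let $O_\gamma$ be the set of orbits of $\BB_\gamma^\omega$. We tag its elements with $\gamma$, so that the $O_\gamma$ are disjoint. For $x\in O_\gamma$, $p\in P_\gamma$ and $e<\Lambda$, define two filters in $V^{\BB^*_\gamma}$. The filter $\F_{p,x}$ is generated by the cofinite sets and the members of $\U_p^\gamma$ with a name in $x$. The filter $\F_{e,x}$ is generated by the cofinite sets and the members of $\bigcap\{\U_p^\gamma:p\in P_\gamma,\ \col(p)=e\}$ with a name in $x$.

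Apply Lemma~\ref{diag} over $\BB_\gamma^*$ to all these filters to get $\BB_{\gamma+1}$. Call the generic sets $L_{p\ha x}$ and $X_{e,x}$, respectively. Put
\[ P_{\gamma+1}=P_\gamma\cup\{p\ha x:p\in P_\gamma,\ x\in O_\gamma\}. \]
Let $p\in P_\gamma$, and let $t$ be either $p$ or some $p\ha x$ with $x\in O_\gamma$. Then $\F_t^{\gamma+1}$ is generated by
\begin{itemize}
\item $\U_p^\gamma$ and the sets $X_{\col(p),y}$ for $y\in O_\gamma$,
\item the sets $\omega\sem L_s$ for $s\in P_{\gamma+1}\sem P_\gamma$ with $s\neq t$,
\item and $L_t$, if $t\neq p$.
\end{itemize}

\item At a limit $\delta\leq\omega_1$, let $\BB_\delta$ be the completion of $\bigcup_{\gamma<\delta}\BB_\gamma$. Extend and average the union of the measures; then $\BB_\delta$ is good. Let $P_\delta=\bigcup_{\gamma<\delta}P_\gamma$, and let $\F_p^\delta$ be generated by the earlier $\U_p^\gamma$.
\end{itemize}

We check that finite intersections of generators of $\F_t^{\gamma+1}$ are infinite. The filters which produce $L_t$ (for $t\neq p$) and the $X_{\col(p),y}$ are generated by members of $\U_p^\gamma$. So, given a condition and $Z\in\U_p^\gamma$, there are arbitrarily large $n\in Z$ which can be appended to the stems at any finitely many of these coordinates. At the same time we can remove $n$ from the side conditions of finitely many of the other $L_s$. The assertion follows by density.

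Let $\BB=\BB_{\omega_1}$, $P=P_{\omega_1}$ and $O=\bigcup_\gamma O_\gamma$. By the ccc, every name in $\BB^\omega$ occurs at a countable stage. So $\U_p=\bigcup_\gamma\U_p^\gamma$ is an ultrafilter in $V^\BB$. The following hold in $V^\BB$, for $s,p\in P$ and $Y\sub\omega$.
\begin{itemize}
\item[(A)] $L_s\in\U_p$ iff $s$ is an initial segment of $p$.
\item[(B)] $X_{\col(p),x}\in\U_p$ for all $x\in O$.
\item[(C)] If $Y\in\U_p$, then $L_{p\ha x}\sub^*Y$ for some $p\ha x\in P$.
\item[(D)] If $Y\notin\U_p$ for all $p$ with $\col(p)=e$, then $Y\cap X_{e,x}$ is finite for some $x\in O$.
\end{itemize}
Here (A) and (B) follow by induction on the stages. For (C) and (D), take a sufficiently late stage, and let $x$ be the orbit at this stage of a name for $Y$ and for $\omega\sem Y$, respectively.

Now fix a surjection $e\mapsto\lambda_e$ from $\Lambda$ onto $C$, and put
\[ I=\{(e,\xi)\in\Omega:\xi<\lambda_e\}. \]
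Note that $\Lambda\times\omega_1\sub I$. Let $\BB_I$ be the set of elements of $\BB$ which have a countable support contained in $I$. It is closed under complements and countable joins, so by the ccc it is a complete subalgebra. Our final model is $V^{\BB_I}$. It contains the $c_\xi$, the $X_{e,x}$ (supported by $\{(e,0)\}$), and the $L_p$ with root in $I$ (supported by the root). It also contains these sets as indexed families. Since $|\BB|\leq\Lambda$, it satisfies $\cc\leq\Lambda$.

In the next proof we follow \cite{Br} in placing the complements of the generic pseudointersections inside two nodes of the first level.

\begin{lem}\label{exist}
In $V^{\BB_I}$, for every $\lambda\in C$ there is a tree of size $\lambda$ and height $\omega$ which is maximal in both $\Pw$ and $\Pw/\fin$.
\end{lem}

\begin{proof}
Fix $e$ with $\lambda_e=\lambda$, and let $Q$ be the set of $p\in P$ with root in $\{e\}\times\lambda$. As $|O|\leq\theta\leq\lambda$, we have $|Q|=\lambda$.

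We claim that if $Y\in V^{\BB_I}$ belongs to some $\U_p$ with $\col(p)=e$, then it belongs to some $\U_p$ with $p\in Q$. Let $a\sub I$ be a countable support for a name of $Y$, with $(e,0)\in a$. Then $a$ supports $b=\bigvee_{\col(p)=e}\bv{Y\in\U_p}$. By the ccc, $b=\bigvee_n\bv{Y\in\U_{p_n}}$ for countably many $p_n$ in column $e$. By Lemma~\ref{move}(b) with $\nu=\omega_1$, some $\pi$ fixes $a$ pointwise and moves all $p_n$ into $Q$. Then $b=\pi b=\bigvee_n\bv{Y\in\U_{\pi p_n}}$, which proves the claim.

Choose distinct roots $j(x,k,i)\in\{e\}\times\lambda$ for $x\in O$, $k<\omega$ and $i<2$. For $p\in Q$ define $A_p$ as follows:
\begin{align*}
A_{\la j\ra}&=L_{\la j\ra}\cup(\omega\sem X_{e,x})\cup k &&\text{if } j=j(x,k,i),\\
A_{\la j\ra}&=L_{\la j\ra} &&\text{for the other roots } j,\\
A_{p\ha x}&=(A_p\cap L_{p\ha x})\sem|p|,
\end{align*}
where $|p|$ is the length of $p$. Then $\T=\{\omega\}\cup\{A_p:p\in Q\}$ belongs to $V^{\BB_I}$. By (A) and (B), for $s,p\in Q$ we have $A_s\in\U_p$ iff $s$ is an initial segment of $p$. In particular, each $A_p$ is infinite and coinfinite. If $A_p\sub^*A_s$, then $A_s\in\U_p$, so $s$ is an initial segment of $p$, and so $A_p\sub A_s$. Hence $\T$ is a tree in both orders, of size $\lambda$ and height $\omega$.

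Let $Y\sub\omega$ be in $V^{\BB_I}$. Suppose $Y\in\U_p$ for some $p\in Q$. By (C), $L_{p\ha x}\sub^*Y$ for some $x$, and then $A_s\sub Y$ for every sufficiently long $s\in Q$ extending $p\ha x$. Otherwise, by the claim and (D), $Y\cap X_{e,x}\sub k$ for some $x$ and $k$. Then $Y$ is contained in the incomparable nodes $A_{\la j(x,k,0)\ra}$ and $A_{\la j(x,k,1)\ra}$. So $\T$ is maximal in both orders.
\end{proof}

It remains to exclude the other cardinals. We begin with those below $\theta$. The limit step of the next proof is the usual one for matrix iterations~\cite{BS}.

\begin{lem}\label{cov}
In $V^{\BB_I}$, $\covM\geq\theta$.
\end{lem}

\begin{proof}
We may assume $\theta>\omega_1$. Let $M$ be a model of size $\omega_1$ containing the construction, and let $\xi\in\theta\sem M$. For $\sigma\in2^{<\omega}$ put $[\sigma]=\bv{\sigma\sub c_\xi}$. We prove the following for every algebra $\mathbb A$ in the chain $\BB_0\sub\BB_0^*\sub\BB_1\sub\dots\sub\BB$.
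\begin{itemize}
\item[$(\dagger)$] For every $q\in\mathbb A^+$ there are a nonzero $w\in\mathbb A[M]$ and $\sigma\in2^{<\omega}$ such that $w'\wedge[\sigma']\wedge q\neq0$ for all nonzero $w'\leq w$ in $\mathbb A[M]$ and all $\sigma'\supseteq\sigma$.
\end{itemize}

For $\BB_0$ we may assume that $q$ is a finite condition. Let $w$ be its restriction to the coordinates in $(\theta\cap M)\sqcup\Omega$, and let $\sigma$ be its value at $\xi$. This works because the elements of $\BB_0[M]$ depend only on the coordinates in $(\theta\cap M)\sqcup\Omega$.

If $\mathbb A\sub\mathbb A'$ are in the chain, the projection $\pr:\mathbb A'\to\mathbb A$ is equivariant and belongs to $M$. So it maps $\mathbb A'[M]$ into $\mathbb A[M]$. At a limit step $\mathbb A'$, we may assume that $q$ lies in an earlier algebra $\mathbb A$. The pair $(w,\sigma)$ obtained there still works, as one sees by replacing $w'$ with $\pr(w')$.

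At a successor step, $\mathbb A'$ is a good extension of $\mathbb A$. So $q$ has a reduction in the algebra $\DD$ generated by $\mathbb A\cup\mathbb A'[M]$. We may take it of the form $b\wedge d$, with $b\in\mathbb A$ and $d\in\mathbb A'[M]$. Apply $(\dagger)$ in $\mathbb A$ to $b\wedge\pr(d)$ to get $(w,\sigma)$. Then $w\leq\pr(d)$, since otherwise $w'=w\wedge\neg\pr(d)$ would violate $(\dagger)$. So $w\wedge d\neq0$.

Let $w'\leq w\wedge d$ be a nonzero element of $\mathbb A'[M]$, and let $\sigma'\supseteq\sigma$. Then $\pr(w')\leq w$, so $\pr(w')\wedge[\sigma']\wedge b\neq0$. Hence $w'\wedge[\sigma']\wedge b$ is a nonzero element of $\DD$ below $b\wedge d$, and it is compatible with $q$. Thus $(w\wedge d,\sigma)$ witnesses $(\dagger)$ for $\mathbb A'$.

Now let $E\in M$ be a $\BB$-name for a dense subset of $2^{<\omega}$. Given $q\in\BB^+$, take $(w,\sigma)$ as in $(\dagger)$. Choose $\sigma'\supseteq\sigma$ with $w'=w\wedge\bv{\sigma'\in E}\neq0$. Then $w'\in\BB[M]$, and $w'\wedge[\sigma']\wedge q$ is nonzero and forces that $c_\xi$ meets $E$. So it is forced that $c_\xi$ meets $E$.

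By CH, every name belongs to a model of size $\omega_1$. Hence, for any fewer than $\theta$ names for dense sets, there is $\xi<\theta$ such that $c_\xi$ is forced to meet all of them. As $c_\xi\in V^{\BB_I}$, the lemma follows.
\end{proof}

Call $\T'\sub\T$ a {\em core} of a maximal tree $\T$ if every element of the order is above a member of $\T'$ or below two incomparable members of $\T'$. No node of $\T$ is below two incomparable nodes. So every node of $\T$ is above a member of $\T'$, and $\T$ is the union of $|\T'|$ many well-ordered chains.

\begin{lem}\label{core}
Let $\theta<\mu<\Lambda$ be a cardinal not in $C$. In $V^{\BB_I}$, every maximal tree of size $\mu$, in either order, has a core of size less than $\mu$.
\end{lem}

\begin{proof}
Let $q\in\BB_I$ force that the names $t_\alpha\in\BB_I^\omega$, $\alpha<\mu$, enumerate a maximal tree. Fix countable supports in $I$ for $q$ and the $t_\alpha$. Their union $S$ has size at most $\mu$. For $Y\in\BB^\omega$ and countable $u\sub\mu$, let $h(Y,u)$ be the Boolean value of the statement
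\begin{quote}
if $Y$ is an element of the order, then it is above some $t_\alpha$ with $\alpha\in u$, or below two incomparable $t_\alpha,t_\beta$ with $\alpha,\beta\in u$.
\end{quote}
This value is obtained from $Y$ and the $t_\alpha$, $\alpha\in u$, by countable Boolean operations. So for $Y\in\BB_I^\omega$ it is the same in $\BB_I$ and in $\BB$. By the ccc, for each $Y\in\BB_I^\omega$ there is $u$ with $q\leq h(Y,u)$.

We choose a model $M$ containing all these objects, such that
\[ \theta\sub M,\qquad |M|<\mu,\qquad \lambda\sub M\ \text{ for all }\lambda\in C\cap M\cap\mu. \]
Let $\rho=\sup(C\cap\mu)$, and suppose first that $\rho<\mu$. If $\cf(\rho)=\omega$, then (ii) and (iii) give $\rho^+\in C$. As $\mu\notin C$, we get $\rho^+\in C\cap\mu$, which is impossible. So $\rho^\omega=\rho$, and we take $M\supseteq\rho$ of size $\rho$. If $\rho=\mu$, then $\mu$ is a regular limit cardinal by (ii), and $\nu^\omega<\mu$ for all $\nu<\mu$. In this case we take $M$ of size less than $\mu$ with $\theta\sub M\cap\mu\in\mu$.

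We show that $q$ forces $\{t_\alpha:\alpha\in M\cap\mu\}$ to be a core. Let $Y\in\BB_I^\omega$, and let $\bar a=\la a_n:n<\omega\ra$ enumerate a support of $Y$ contained in $I$. Partition $\omega$ into
\[ N_0=\{n:a_n\in M\},\quad N_1=\{n\notin N_0:\col(a_n)\in M\},\quad N_2=\{n:\col(a_n)\notin M\}. \]
If $n\in N_1$ and $e=\col(a_n)$, then $\lambda_e>\mu$, since otherwise $\{e\}\times\lambda_e\sub M$. Hence Lemma~\ref{move}(b), with $\nu=\mu^+$, gives a pair $(Y',\bar a')$ in the orbit of $(Y,\bar a)$ such that
\begin{itemize}
\item $a'_n=a_n$ for $n\in N_0$,
\item $a'_n\in I\sem S$ and $\col(a'_n)=\col(a_n)$ for $n\in N_1$,
\item $a'_n\in I$ and the column of $a_n'$ misses $S$ for $n\in N_2$.
\end{itemize}
The orbit of $(Y,\bar a)$ belongs to $M$, because $\BB^\omega\times\Omega^\omega$ is small and $\theta\sub M$. The other parameters in these requirements belong to $M$ as well, since $M$ is closed under countable sequences. So we can take $(Y',\bar a')\in M$. The sequence $\bar a'$ lists a support of $Y'$, so $Y'\in\BB_I^\omega$. Hence there is $u\in M$ with $q\leq h(Y',u)$.

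Let $W\sub S\cap M$ be the union of the fixed supports of $q$ and the $t_\alpha$, $\alpha\in u$. If $a_n$ or $a'_n$ is in $W$, then $n\in N_0$, so $a_n=a_n'$. If the column of $a_n$ or of $a'_n$ meets $W$, then $n\in N_0\cup N_1$, so the two columns coincide. Thus the union of $a_n\mapsto a'_n$ with the identity on $W$ is an admissible map. Extend it to $\pi\in\Gamma$.

Then $\pi Y=Y'$, and $\pi$ fixes $q$ and the $t_\alpha$ for $\alpha\in u$. Therefore $\pi q=q\leq h(Y',u)=\pi h(Y,u)$, that is, $q\leq h(Y,u)$. Since $u\sub M$, we are done.
\end{proof}

The last lemma adapts Kunen's argument against long chains in the Cohen model.

\begin{lem}\label{chain}
In $V^\BB$ there is no strictly $\sub^*$-decreasing sequence of length $\theta^+$.
\end{lem}

\begin{proof}
Suppose $q\in\BB^+$ forces that $\la Y_\alpha:\alpha<\theta^+\ra$ is such a sequence. Fix a countable support $a$ of $q$, and let $\bar a^\alpha$ enumerate a support of $Y_\alpha$ which includes $a$. Take a model $M\supseteq\theta$ of size $\theta$ containing these objects, and let $\delta=M\cap\theta^+$. By elementarity, as in the preceding proof, there is $\alpha<\delta$ such that
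\begin{itemize}
\item $(Y_\alpha,\bar a^\alpha)$ is in the orbit of $(Y_\delta,\bar a^\delta)$,
\item $a^\alpha_n=a^\delta_n$ whenever $a_n^\delta\in M$,
\item $\col(a^\alpha_n)=\col(a^\delta_n)$ whenever $\col(a_n^\delta)\in M$.
\end{itemize}
If $a_n^\alpha=a_k^\delta$, then this point is in $M$. So it equals $a_k^\alpha$, and hence also $a_n^\delta$. The same holds for columns. Thus exchanging $a_n^\alpha$ and $a_n^\delta$ for all $n$ defines an admissible map, and this map fixes $a$ pointwise. Any extension in $\Gamma$ fixes $q$ and exchanges $Y_\alpha$ and $Y_\delta$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Work in $V^{\BB_I}$. By Lemma~\ref{exist}, every $\lambda\in C$ is realized as required, and $\cc=\Lambda$. Let $\T$ be a maximal tree in $\Pw/\fin$, or an uncountable maximal tree in $\Pw$, and put $\mu=|\T|\leq\Lambda$. Well-ordered chains in $\Pw$ are countable, and those in $\Pw/\fin$ have size at most $\theta$ by Lemma~\ref{chain}. So if $\mu>\theta$, then $\T$ has no core of size less than $\mu$, and Lemma~\ref{core} gives $\mu\in C$.

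By Lemma~\ref{cov}, it remains to see that $\mu\geq\covM$. For $\Pw/\fin$ this is the inequality $\covM\leq\tr$. For $\Pw$, consider the closed sets $\{Y:t\sub Y\}$ and $\{Y:Y\sub s\cap t\}$, where $t$ is a node, or $s$ and $t$ are incomparable nodes. They cover the Cantor space. Any cover by fewer than $\covM$ closed sets has a countable subcover. Indeed, remove all open sets that are covered by countably many members. The remainder, if nonempty, would be a perfect set in which every member of the cover is nowhere dense. So if $\mu<\covM$, then $\T$ has a countable core and is countable, contrary to our assumption.
\end{proof}

Apart from giving $\cf(\Lambda)>\omega$, conditions (ii) and (iii) were needed only to find the model $M$ in Lemma~\ref{core}. The condition on $\min C$ was needed to count orbits in Lemma~\ref{small}. We have not been able to remove any of them.

\begin{ques}\label{open}
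Must $\Spec$ be closed under singular limits? Can it contain $\aleph_\omega$ but not $\aleph_{\omega+1}$? Can $\tr$ have countable cofinality?
\end{ques}

\end{document}
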